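\documentclass[aps,prx,onecolumn,notitlepage,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Time-Optimal Spin Squeezing Beyond Two-Axis Twisting:\\
Two Sharp Thresholds on the Way to the Heisenberg Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entanglement helps a sensor only if it can be prepared before it decays. Floquet-engineered two-axis twisting squeezes $N$ spins to a Wineland parameter $\xi_R^2\approx3.9/N$ in a time $\tau\simeq\ln N$, in units of the inverse collective coupling. Here we determine how much better an arbitrary sequence of twists and global rotations can do. We prove that $\xi_R^2\ge e^{-\tau}$ for every $N$, so Heisenberg scaling needs $\tau\ge\ln N-O(1)$. At $\tau=\ln N+O(\ln\ln N)$ we construct a protocol whose $N\xi_R^2$ is arbitrarily close to a constant $c_*$, with $2.87\le c_*<2.873$. For odd $N$ no longer protocol improves on this. For even $N$ a topological obstruction holds the optimum at $c_*$ until $\tau=3\ln N-O(\ln\ln N)$. A second protocol then approaches the absolute limit $2/(N+2)$ at $\tau=3\ln N+O(\ln\ln N)$. The optimal Heisenberg prefactor is therefore a step function of $\tau/\ln N$, with matching upper and lower bounds at both steps. All results are analytical and concern unitary dynamics.
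\end{abstract}

\maketitle

\section{Introduction}

Spin squeezing lets an atomic ensemble measure phases below the standard quantum limit \cite{KU,Wineland,RMP}. Because decoherence acts throughout the preparation, the natural question is how much squeezing a given interaction time can buy.

The fast benchmark is two-axis twisting (TAT) \cite{KU}, which Liu \emph{et al.} synthesized from one-axis twisting and pulses \cite{Liu}. Lei recently proposed a Floquet realization in a cavity-coupled condensate, and reported from simulations that it gives $\xi_R^2\sim1/N$ in a time logarithmic in $N$ \cite{Lei}. The depth of TAT has been estimated by approximate analytical methods \cite{Kajtoch,Yu}, and its numerical value is $\xi_R^2\approx3.9/N$ \cite{Koyluoglu}. This is almost twice the absolute limit $2/(N+2)$ \cite{RMP}.

The optimal states were identified by S{\o}rensen and M{\o}lmer \cite{SM}, but the known routes to them are slower or use further resources. Adiabatic passage \cite{SM,RAP} must resolve level spacings $N$ times smaller than the collective coupling, unless counterdiabatic terms are added \cite{CD}. The numerically optimized sequences of Ref.~\cite{Carrasco} take a time of order $\sqrt N$ in our units. Grover iterations reach $4/N$ for odd $N$ and $3/N$ for even $N$ with $O(N^{1/4})$ Dicke-selective phase gates \cite{Grover}. Circuits of logarithmic depth with measurements reach Heisenberg scaling up to polylogarithmic factors \cite{YWY}. As for lower bounds, the maximal squeezing rate is known in the Gaussian approximation \cite{Opatrny}, and Lieb--Robinson methods limit the growth of Fisher information \cite{Chu}. Neither determines the Heisenberg prefactor.

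In this work we find the optimal prefactor as a function of time for the Hamiltonian of Ref.~\cite{Lei}. There are four contributions.

\textbf{1. An Exact Speed Limit:} The Gaussian squeezing rate is a rigorous bound for every $N$ and at all times, even with single-atom control fields.

\textbf{2. Deeper Squeezing at the TAT Time:} A correction stage of length $O(\ln\ln N)$ lowers the prefactor from $3.9$ to $c_*\approx2.87$.

\textbf{3. The Absolute Limit in Logarithmic Time:} For even $N$, a sequence three times as long lowers the prefactor to $2$.

\textbf{4. A Topological Obstruction:} No protocol gets below $c_*$ sooner, so the factor of three is necessary.

\section{The Controlled Collective XXZ Hamiltonian}

\subsection{Protocols and Their Cost}

On the symmetric subspace $\mathcal H_N$ of $N$ spins-$1/2$, the cavity XXZ model of Ref.~\cite{Lei} with a global drive is, up to a constant,
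\begin{equation}
H(t)=\frac{g(t)}{N}J_z^2+\bm B(t)\cdot\bm J,\qquad g=4\chi-2\lambda .
\label{eq:H}
\end{equation}
The longitudinal and transverse couplings $\chi$ and $\lambda$ are tuned independently, so $g$ can have either sign. A \emph{protocol} consists of piecewise continuous $g$ and $\bm B$ and finitely many instantaneous global rotations. Its \emph{cost} is
\begin{equation}
\tau=\int|g(t)|\,dt .
\end{equation}
If $|g|\le g_0$, the shortest time in which it can be run is $\tau/g_0$. The inverse of a protocol is a protocol of the same cost. We write $\ket\Omega$ for the coherent spin state along $\Omega$, and the initial state is $\ket{\hat x}$.

Put $R=(N+1)/2$. At fixed $N$, the Trotter formula realizes $\sum_jg_j(\bm n_j\cdot\bm J)^2/N+\bm B\cdot\bm J$, with unit vectors $\bm n_j$, to any accuracy at cost $\int\sum_j|g_j|\,dt$. We may thus use $R\,h(\bm J/R)$, with symmetrized products, for any real polynomial $h$ of degree at most two. Its cost per unit time is bounded independently of $N$. In particular, running the TAT Hamiltonian
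\begin{equation}
H_T=\frac{\{J_y,J_z\}}{2R}=\frac1{N+1}\left[\Big(\frac{J_y+J_z}{\sqrt2}\Big)^2-\Big(\frac{J_y-J_z}{\sqrt2}\Big)^2\right]
\end{equation}
for a time $t$ costs at most $2|t|$.

Reference~\cite{Lei} attributes the minus sign in TAT to a $\pi$ pulse. Conjugation by a pulse preserves the spectrum and cannot turn $J_y^2$ into $-J_y^2$. Switching the sign of $g$ does so and gives the TAT rate stated there, and we compare with that rate.

\subsection{Classical Flow and Rotor Representation}

Each protocol has a classical flow $\Phi$ on the unit sphere, given by $\dot{\bm x}=(gz\hat z+\bm B)\times\bm x$. This flow preserves area. A tangent vector $\bm\delta$ obeys $\frac d{dt}|\bm\delta|^2=2g\,\delta_z\,(\hat z\times\bm x)\cdot\bm\delta$. Since $\hat z\perp\hat z\times\bm x$, the right side is at most $|g||\bm\delta|^2$ in modulus. Hence
\begin{equation}
\Phi\text{ and }\Phi^{-1}\text{ stretch lengths by at most }e^{\tau/2}.
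\label{eq:lip}
\end{equation}

For Heisenberg-limited states we use the phase representation familiar from Josephson junctions \cite{Anglin}. Identify the $J_z$ eigenstate $\ket m$ with $e^{im\phi}/\sqrt{2\pi}$. A state becomes a function of $\phi$ that is $2\pi$-periodic for even $N$ and antiperiodic for odd $N$, and
\begin{equation}
J_z=L:=-i\partial_\phi,\qquad J_+/R=e^{i\phi}\big[1-(L+\tfrac12)^2/R^2\big]_+^{1/2}.
\label{eq:rotor}
\end{equation}
Here $[\cdot]_+$ is the positive part, which extends $J_\pm$ by zero outside $\mathcal H_N$. As $N\to\infty$, $J_+/R\to e^{i\phi}$ strongly. We write $f_N\Rightarrow f$ for convergence in every Sobolev space $H^k$, along $N$ of fixed parity. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$, uniformly in the protocol and in the points of the sphere involved. The letters $c$ and $C$ denote positive constants independent of $N$.

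\section{Quantum Metrology and the Best Squeezing at a Given Time}

\subsection{Metrological Quantifiers and Two Heisenberg Constants}
\label{sec:const}

The Wineland parameter is $\xi_R^2=N\min_{\bm e\perp\av{\bm J}}(\Delta J_{\bm e})^2/|\av{\bm J}|^2$. The quantum Fisher information of a pure state is $F_Q=4\max_{\bm e}(\Delta J_{\bm e})^2$, and the uncertainty relation gives $\xi_R^2\ge N/F_Q$. For a normalized rotor state $f$, the analogue of $N\xi_R^2$ is
\begin{equation}
\mathcal E[f]=\frac{4\av{L^2}_f}{\av{\cos\phi}_f^2}.
\qquad\text{We define}\qquad
c_*=\inf_{f\text{ antiperiodic}}\mathcal E[f].
\end{equation}
Appendix~\ref{app:const} shows that $c_*$ is also the infimum over nonnegative $f\in H^1[-\pi,\pi]$ with $f(\pm\pi)=0$, and that
\begin{equation}
2.87\le c_*<2.873 .
\end{equation}

The best possible squeezing depends on the parity of $N$ \cite{SM}. Take a state $\sum a_m\ket m$ with mean spin along $x$ and squeezed axis $z$. For odd $N$, we have $|\av{J_x}|\le R\sum|a_ma_{m+1}|$. For even $N$, the same holds with $R$ replaced by $\frac12\sqrt{N(N+2)}$, and Cauchy--Schwarz gives $\sum|a_ma_{m+1}|=\sum_{m\ne0}|a_ma_{m-\operatorname{sgn}m}|\le(2\av{J_z^2})^{1/2}$. So every state of $\mathcal H_N$ obeys
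\begin{equation}
\xi_R^2\ge\frac{c_*N}{(N+1)^2}\quad(N\text{ odd}),\qquad
\xi_R^2\ge\frac2{N+2}\quad(N\text{ even}).
\label{eq:absolute}
\end{equation}

\subsection{The Optimal Trade-off}

Let $\xi_N^2(\tau)$ be the infimum of $\xi_R^2$ over protocols of cost at most $\tau$.

\begin{theorem}\label{thm}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that the following hold.
\begin{enumerate}
\item[(a)] For all $N$ and $\tau$, $\xi_N^2(\tau)\ge e^{-\tau}$.
\item[(b)] For all large $N$, $N\xi_N^2(\ln N+C_\varepsilon\ln\ln N)\le c_*+\varepsilon$.
\item[(c)] For all large even $N$, $N\xi_N^2(3\ln N+C_\varepsilon\ln\ln N)\le2+\varepsilon$.
\item[(d)] For all large $N$, $N\xi_N^2(3\ln N-12\ln\ln N)\ge c_*-\varepsilon$.
\end{enumerate}
\end{theorem}

Together with Eq.~(\ref{eq:absolute}), the theorem gives
\begin{equation}
\lim_{N\to\infty}N\xi_N^2(\kappa\ln N)=
\begin{cases}
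\infty,&0\le\kappa<1,\\
c_*,&1<\kappa<3,\\
2\ \ (N\text{ even}),\quad c_*\ \ (N\text{ odd}),&\kappa>3.
\end{cases}
\label{eq:stair}
\end{equation}
Part (a) is proved in Sec.~\ref{sec:methods} and the other parts in Sec.~\ref{sec:results}. The four lemmas used there are proved in the appendices.

\section{Speed Limit and Analytical Methods}
\label{sec:methods}

\subsection{An Exact Bound on the Squeezing Rate}
\label{sec:speed}

We prove the stronger statement $F_Q\le Ne^\tau$, for any pure product initial state and any single-atom fields $\bm B_j(t)$. Following Pickl \cite{Pickl}, we count the atoms that have left the mean-field state.

Let the unit Bloch vectors $\bm m_j(t)$ evolve under $H_{\rm mf}=(2g/N)\bar J_zJ_z+\frac12\sum_j\bm B_j\cdot\bm\sigma_j$, where $\bar J_z=\frac12\sum_jm_j^z$. Put $q_j=(1-\bm m_j\cdot\bm\sigma_j)/2$, $Q=\sum_jq_j$ and $n=\av Q$. Let $\ket0,\ket1$ be the eigenstates of $q_j$. For a unit vector $\bm e$ at angle $\theta_j$ to $\bm m_j$, a suitable choice of their phases gives
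\begin{equation}
\bm e\cdot(\bm\sigma_j-\bm m_j)=b_j+b_j^\dagger,\qquad
b_j=(\sin\theta_j\ket0-\cos\theta_j\ket1)\bra1 .
\end{equation}
Thus $b_j^\dagger b_j=q_j$ exactly, and $[b_j,b_j^\dagger]\le1$. For $b=\sum_jb_j$, Cauchy--Schwarz yields
\begin{equation}
b^\dagger b\le NQ,\qquad bb^\dagger=b^\dagger b+\textstyle\sum_j[b_j,b_j^\dagger]\le N(Q+1).
\label{eq:bb}
\end{equation}

Take first $\bm e=\hat z$ and set $Z=J_z-\bar J_z=(b+b^\dagger)/2$. Up to a constant, $H-H_{\rm mf}=gZ^2/N$, so $\dot n=(g/N)\av{i[Z^2,Q]}$. From $[Z,Q]=(b-b^\dagger)/2$ we obtain $[Z^2,Q]=(b^2-b^{\dagger2})/2$. Hence, in any state $\psi$,
\begin{equation}
|\av{[Z^2,Q]}|\le\|b\psi\|\,\|b^\dagger\psi\|\le N\sqrt{n(n+1)} .
\label{eq:comm}
\end{equation}
So $\frac d{dt}\operatorname{arsinh}\sqrt n\le|g|/2$ wherever $n>0$, and $n(0)=0$ gives $n\le\sinh^2(\tau/2)$. For arbitrary $\bm e$, Eq.~(\ref{eq:bb}) now gives
\begin{equation}
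2\Delta J_{\bm e}\le\|(b+b^\dagger)\psi\|\le\sqrt N\,(\sqrt n+\sqrt{n+1})\le\sqrt N\,e^{\tau/2}.
\end{equation}
This proves $F_Q\le Ne^\tau$, and with it Theorem~\ref{thm}(a).

\subsection{Localization of Wave Packets and Operators}

Part (d) needs two further estimates, both proved in Appendix~\ref{app:loc}. The first says that wave packets follow the classical flow.

\begin{lemma}\label{lem:packet}
Fix $\eta>0$. Let $V,V'$ be protocols of cost at most $\tau$, with flows $\Phi,\Phi'$. If $\Phi\Omega$ and $\Phi'\Omega'$ are at angular distance at least $\eta$, then
$|\bra{\Omega'}V'^\dagger V\ket\Omega|\le\exp(1-c_\eta Ne^{-\tau})$.
\end{lemma}

The second says that evolved observables do not connect distinguishable coherent states.

\begin{lemma}\label{lem:local}
Fix $\eta>0$ and put $\Lambda=\sqrt N/\ln^2N$. Let $V$ have cost at most $2\ln\Lambda$. Let $A$ be a polynomial in $\bm J$ of degree $O(\ln^2N)$ and norm $N^{O(1)}$. If $\Omega$ and $\Omega'$ are at distance at least $\eta/\Lambda$, then $\bra{\Omega'}V^\dagger AV\ket\Omega$ is negligible.
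\end{lemma}

\section{Macroscopic Dynamics and Optimal Metrological Gain}
\label{sec:results}

\subsection{Two-Axis Twisting in the Rotor Limit}

Define
\begin{equation}
t_N=\tfrac12\ln N,\qquad K=\tfrac12\{\sin\phi,L\},\qquad D_t=e^{-itK},\qquad P=\tfrac12\{\sin^2\tfrac\phi2,L\}.
\end{equation}
In the coordinate $u=\tan(\phi/2)$, $D_t$ is the unitary dilation $u\to e^tu$. In the coordinate $v=-\cot(\phi/2)$, $P=-\frac i2\partial_v$. Let $G$ be the normalized function
\begin{equation}
G(\phi)\propto e^{-\tan^2(\phi/2)}/\cos(\phi/2),\qquad|\phi|<\pi,
\end{equation}
which is a Gaussian in $u$. It vanishes to all orders at $\pm\pi$, so it extends smoothly for either parity.

\begin{lemma}\label{lem:rotor}
We have $e^{-it_NH_T}\ket{\hat x}\Rightarrow G$. If $f_N\Rightarrow f$, then for fixed real $t$,
\begin{gather}
e^{-itH_T}f_N\Rightarrow D_tf,\qquad e^{-itJ_x/R}f_N\Rightarrow e^{-it\cos\phi}f,\label{eq:cheap}\\
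e^{it_NH_T}\,e^{-iJ_z^2/N}\,e^{-it_NH_T}f_N\Rightarrow e^{-iP^2}f.\label{eq:echo}
\end{gather}
The operators $e^{-itP^2}$ act continuously on $C^\infty$.
\end{lemma}

The proof is in Appendix~\ref{app:rotor}. Plain TAT thus produces the states $D_tG$, in which $u$ is normally distributed with variance $\nu=e^{2t}/4$. Using $L=-\frac i2[(1+u^2)\partial_u+u]$, one finds
\begin{equation}
\mathcal E[D_tG]=\frac{1+2\nu+7\nu^2}{4\nu}\,\Big\langle\frac{1-u^2}{1+u^2}\Big\rangle^{-2}.
\end{equation}
This is about $3.91$ at $\nu=0.18$, in agreement with the numerical optimum \cite{Koyluoglu}. TAT falls short of the limit for two reasons. Its profile is Gaussian, and that profile has a node at $\phi=\pi$. We remove these defects in turn.

\subsection{Reshaping the Profile: Proof of Part (b)}

An orientation-preserving circle diffeomorphism $\Gamma$ acts unitarily by $(W_\Gamma f)(\Gamma(\phi))=f(\phi)/\sqrt{\Gamma'(\phi)}$. Quadratic Hamiltonians that preserve the equator generate only M\"obius maps. A general $\Gamma$ requires moving the equator by a finite amount and returning it with an error much smaller than $1/N$. Appendix~\ref{app:shape} does this by repeating a correction loop of bounded cost that roughly squares the error each time.

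\begin{lemma}\label{lem:shape}
Let $\Gamma_0$ be a smooth orientation-preserving circle diffeomorphism. There are smooth diffeomorphisms $\Gamma$ arbitrarily close to $\Gamma_0$ in $C^2$, each with protocols $U_N$ of cost $O(\ln\ln N)$, with the following property. If $f_N\in\mathcal H_N$ and $f_N\Rightarrow f$, then the first and second moments of $J_x/R$, $J_y/R$, $J_z$ in $U_Nf_N$ converge to those of $\cos\phi$, $\sin\phi$, $L$ in $W_\Gamma f$.
\end{lemma}

To bound the squeezing of $U_Nf_N$, choose $\bm e\propto\hat z-(\av{J_z}/\av{J_x})\hat x$, which is perpendicular to the mean spin. With averages taken in $W_\Gamma f$, this gives
\begin{equation}
\limsup_{N\to\infty}N\xi_R^2\le\frac4{\av{\cos\phi}^2}\left(\av{L^2}^{1/2}+\left|\frac{\av L}{\av{\cos\phi}}\right|\right)^2.
\label{eq:wineland}
\end{equation}
The right side is continuous in $H^1$ where $\av{\cos\phi}\neq0$, and it equals $\mathcal E$ on real functions. For smooth $f$, the map $\Gamma\mapsto W_\Gamma f$ is continuous from $C^2$ to $H^1$.

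Now pick a normalized nonnegative $f_1\in C_c^\infty(-\pi,\pi)$ with $\mathcal E[f_1]<c_*+\varepsilon/2$. Set
\begin{equation}
f_*=\omega G+(1-\omega)(\alpha f_1+\beta G).
\end{equation}
Here $\omega$ is a narrow smooth cutoff equal to $1$ near $\pm\pi$, $\beta>0$ is small, and $\alpha$ fixes the norm. Since $G$ is flat at $\pm\pi$, $f_*$ can be made arbitrarily close to $f_1$ in $H^1$. It is positive on $(-\pi,\pi)$ and equals $G$ near the ends. The equation
\begin{equation}
\int_{-\pi}^{\Gamma_0(\phi)}f_*^2=\int_{-\pi}^\phi G^2
\label{eq:transport}
\end{equation}
therefore defines a smooth diffeomorphism, equal to the identity near $\pm\pi$, with $W_{\Gamma_0}G=f_*$.

The protocol is $e^{-it_NH_T}$, of cost at most $\ln N$, followed by $U_N$ from Lemma~\ref{lem:shape}. Equation~(\ref{eq:wineland}) proves part (b).

If instead $f_1$ is even and concentrated near $\pm\pi/2$, the same construction gives $F_Q\ge(1-\varepsilon)N^2$ at cost $\ln N+O(\ln\ln N)$. Fast generation of such GHZ-like states was proposed in Refs.~\cite{XYZ,YinGHZ}. By Sec.~\ref{sec:speed}, the leading coefficient obtained here is optimal.

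\subsection{Filling the Node: Proof of Part (c)}

Let $N$ be even. A diffeomorphism cannot remove a node, but the echo in Eq.~(\ref{eq:echo}) can, at cost at most $2\ln N+1$. To use it we need control of the phase.

\emph{Phase control.} Let $M_a(w)=(w-a)/(1-\bar aw)=-a+(1-|a|^2)\sum_{m\ge1}\bar a^{m-1}w^m$, with $|a|<1$. For $0<r<1$ and $|w|=1$, termwise integration gives
\begin{equation}
\int_0^{2\pi}k_t\,M_{re^{it}}(w)\,dt=\sum_{m\ge1}S_mw^m,\qquad
k_t=\sum_{m\ge1}\frac{S_m\,r^{1-m}e^{i(m-1)t}}{2\pi(1-r^2)},
\label{eq:cauchy}
\end{equation}
whenever the last series converges absolutely. Let $\mathcal V$ be the real span of the constants and the functions $\operatorname{Re}[kM_a(e^{i\phi})]$ with $k\in\mathbb C$. Riemann sums in Eq.~(\ref{eq:cauchy}) show that $\mathcal V$ is dense in the real smooth periodic functions. It is also invariant under $\phi\to-\phi$. Each $M_a$ is a dilation of $u$ conjugated by a rotation about $z$. By Eq.~(\ref{eq:cheap}), we can therefore multiply the limiting state by $e^{iV}$, for any $V\in\mathcal V$, at cost $O(1)$.

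\emph{A state without zeros.} We can thus prepare $f_V=e^{-iP^2}e^{iV}G$ at cost $3\ln N+O(1)$. We claim that $f_V$ has no zero for some even $V\in\mathcal V$.

Since $(Pf)(0)=0$ for every smooth $f$, the evolution $e^{-itP^2}$ does not change the value at $\phi=0$. Hence $|f_V(0)|=G(0)>0$. Every other point has a finite coordinate $v_0$, and in this coordinate $e^{-iP^2}$ has a kernel proportional to $e^{i(v_0-v)^2}$. Consider the derivative of $f_V(v_0)$ at $V=0$, in an even direction $\delta V$ with compact support in $v$. It is a nonzero multiple of
\begin{equation}
\int e^{iv^2}\cos(2v_0v)\,\frac{e^{-1/v^2}}{|v|}\,\delta V(v)\,dv .
\end{equation}
The phase of $e^{iv^2}$ is not constant modulo $\pi$, so this real-linear map is onto $\mathbb C$. By density, the derivative is also onto when restricted to the even elements of $\mathcal V$.

The zero set of $f_0$ is compact. Hence finitely many even $V_1,\dots,V_p\in\mathcal V$ make $(s,\phi)\mapsto f_{\sum s_jV_j}(\phi)$ a submersion at all its zeros with $|s|$ small. These zeros form a manifold of dimension $p-1$, whose projection to the parameters $s\in\mathbb R^p$ has measure zero. This proves the claim.

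\emph{Final reshaping.} The function $f_V$ is even and nowhere zero, so its winding number vanishes and its phase is smooth and periodic. A further element of $\mathcal V$ cancels this phase to any desired accuracy. As in Eq.~(\ref{eq:transport}), a smooth diffeomorphism carries $|f_V|$ to the normalized function $f_*\propto1+\beta\cos\phi$, with $0<\beta<1$. A direct calculation gives $\mathcal E[f_*]=2+\beta^2$. Taking $\beta$ small, Lemma~\ref{lem:shape} and Eq.~(\ref{eq:wineland}) prove part (c).

\subsection{The Topological Obstruction: Proof of Part (d)}

For odd $N$, part (d) follows from Eq.~(\ref{eq:absolute}), so let $N$ be even. The proof adapts a familiar fact about rings threaded by flux \cite{BY}: if the ring is cut, the flux can be gauged away. We show that before $\tau\simeq3\ln N$ the state is a cut ring. Inserting half a flux quantum then gives an antiperiodic function with the same moments, and such a function obeys the bound $c_*$.

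Let $\psi=U\ket{\hat x}$, where $U$ has cost at most $3\ln N-12\ln\ln N=6\ln\Lambda$. After a final rotation, the mean spin lies along $x$ and the squeezed axis is $z$. We may assume $N\xi_R^2\le4$, which implies $\|J_z\psi\|\le1$. Split $U=U_3U_2U_1$ into three protocols of equal cost, with flows $\Phi_j$. By Eq.~(\ref{eq:lip}), each $\Phi_j^{\pm1}$ stretches lengths by at most $\Lambda$. The bound of Lemma~\ref{lem:packet} becomes $\exp(1-c\ln^4N)$, which is negligible. Fix $\eta=1/10$.

\emph{Step 1: Expansion in wave packets.} With $d\varrho=(N+1)\,d\Omega/4\pi$,
\begin{equation}
\psi=\int\varphi(\Omega)\,U_3\ket\Omega\,d\varrho,\qquad\varphi(\Omega)=\bra\Omega U_2U_1\ket{\hat x}.
\end{equation}
Let $B_r$ be the open cap of radius $r$ around $\Phi_1\hat x$. Lemma~\ref{lem:packet}, with $V=U_1$ and $V'=U_2^{-1}$, shows that $\varphi$ is negligible outside $\Phi_2B_\eta$.

To stay away from the poles, apply the filter
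\begin{equation}
X=(1-J_z^2/R^2)^d,\qquad d=\lceil\ln^2N\rceil .
\end{equation}
It satisfies $\|J_zX\psi\|\le\|J_z\psi\|$ and $\|X\psi-\psi\|\le\sqrt d\,\|J_z\psi\|/R\to0$.

Put $w_\Omega=XU_3\ket\Omega$. By Lemma~\ref{lem:packet} with $V'=1$, the state $U_3\ket\Omega$ is, up to a negligible error, a superposition of coherent states within $\eta$ of $\Phi_3\Omega$. We apply to these the binomial estimate (\ref{eq:binom}) of Appendix~\ref{app:loc}. There are two cases.
\begin{itemize}
\item If $|z(\Phi_3\Omega)|\ge3\eta$, their weight on $|m|<\eta R$ is negligible. Elsewhere $X\le e^{-\eta^2d}$, so $w_\Omega$ is negligible.
\item If $|z(\Phi_3\Omega)|<3\eta$, their weight on $|m|>R/2$ is negligible. The $j$th differences of $X(m)$ are $O((d/R)^j)$. Repeated summation by parts then shows that $w_\Omega(\phi)$ and its derivatives are negligible at distance more than $2\eta$ from the longitude of $\Phi_3\Omega$.
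\end{itemize}
Up to a negligible error, we therefore have
\begin{equation}
X\psi=\int_{\mathcal S}\varphi(\Omega)\,w_\Omega\,d\varrho,\qquad
\mathcal S=\{\Omega\in\Phi_2B_\eta:\ |z(\Phi_3\Omega)|<3\eta\}.
\end{equation}

\emph{Step 2: A single-valued longitude.} Let $\mathcal S'=\{\Omega\in\Phi_2B_{2\eta}:|z(\Phi_3\Omega)|<4\eta\}$. The disc $\Phi_3\Phi_2B_{2\eta}$ has the area of $B_{2\eta}$, which is less than that of either polar cap $\{\pm z\ge4\eta\}$. So the disc misses a point in each cap. A loop in $\Phi_3\mathcal S'$ contracts inside the disc and thus avoids both points while contracting. A loop that winds around the band $|z|<4\eta$ cannot do this. Hence no loop in $\Phi_3\mathcal S'$ winds around the $z$ axis, and the longitude of $\Phi_3\Omega$ has a continuous real branch $\theta(\Omega)$ on $\mathcal S'$.

Suppose $\Omega,\Omega'\in\mathcal S$ are closer than $\eta/\Lambda$. The images of the geodesic between them under $\Phi_2^{-1}$ and $\Phi_3$ are shorter than $\eta$. So this geodesic lies in $\mathcal S'$, and
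\begin{equation}
|\theta(\Omega)-\theta(\Omega')|<2\eta .
\label{eq:near}
\end{equation}

\emph{Step 3: Inserting half a flux quantum.} Fix a smooth real antiperiodic function $s$ equal to $1$ on $[-\pi/2,\pi/2]$. Define the antiperiodic functions
\begin{equation}
\tilde w_\Omega(\phi)=s\big(\phi-\theta(\Omega)\big)\,w_\Omega(\phi),\qquad
\tilde\psi=\int_{\mathcal S}\varphi(\Omega)\,\tilde w_\Omega\,d\varrho .
\end{equation}
Let $A$ be $1$, $L^2$ or $\cos\phi$. These operators are local in $\phi$. By Step 1, both $\av{\tilde w_{\Omega'}|A|\tilde w_\Omega}$ and $\av{w_{\Omega'}|A|w_\Omega}$ are negligible unless $\theta(\Omega)-\theta(\Omega')$ is within $4\eta$ of $2\pi k$ for an integer $k$. In that case the first equals $(-1)^k$ times the second, up to a negligible error.

If $k\ne0$, Eq.~(\ref{eq:near}) shows that $\Omega$ and $\Omega'$ are at distance at least $\eta/\Lambda$. Then
\begin{equation}
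\av{w_{\Omega'}|A|w_\Omega}=\bra{\Omega'}U_3^\dagger\,XAX\,U_3\ket\Omega
\end{equation}
is negligible by Lemma~\ref{lem:local}. For $A=1$ and $A=L^2$ the lemma applies directly. For $A=\cos\phi$, write $e^{i\phi}=(J_+/R)[1-(J_z+\frac12)^2/R^2]^{-1/2}$ on $|m|\le R/2$. Keeping $d$ terms of the binomial series gives an admissible polynomial, with a negligible error $O(3^{-d})$.

The two matrix elements thus agree up to a negligible error for all $\Omega,\Omega'\in\mathcal S$. Since $|\varphi|\le1$ and $\varrho$ has total mass $N+1$, so do $\av{\tilde\psi|A|\tilde\psi}$ and $\av{X\psi|A|X\psi}$.

\emph{Step 4: Conclusion.} Using Eq.~(\ref{eq:rotor}) and $\|J_z\psi\|\le1$, we obtain
\begin{equation}
\|\tilde\psi\|=1+o(1),\qquad\|L\tilde\psi\|\le\|J_z\psi\|+o(1),\qquad\av{\cos\phi}_{\tilde\psi}=\av{J_x}/R+o(1).
\end{equation}
A normalized antiperiodic function has $4\av{L^2}\ge\max(1,c_*\av{\cos\phi}^2)$. Hence
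\begin{equation}
4\|J_z\psi\|^2\ge\max\big(1,\ c_*\av{J_x}^2/R^2\big)-o(1).
\end{equation}
It follows that $N\xi_R^2=N^2\|J_z\psi\|^2/\av{J_x}^2\ge c_*-o(1)$, uniformly over protocols. This completes the proof of Theorem~\ref{thm}.

\section{Conclusion and Outlook}

Equation~(\ref{eq:stair}) gives the best Heisenberg prefactor available from collective twisting and global rotations. TAT reaches Heisenberg scaling as early as possible, but about $1.3$~dB more squeezing is available at the same leading cost, with a contrast of about $2/3$. For even $N$, a further $1.6$~dB requires three times that cost. This last gain comes with vanishing contrast, since the state approaches the Dicke state $\ket{m=0}$.

The improvement does not depend on switching the sign of $g$. For fixed sign, the identity $J_a^2-J_b^2=2J_a^2+J_c^2-\bm J^2$ for orthogonal axes, which underlies Ref.~\cite{Liu}, realizes TAT at $3/2$ times the cost. Any other reversed twist costs twice as much. Parts (b) and (c) then hold with leading terms $\frac32\ln N$ and $\frac92\ln N$. Parts (a) and (d) remain valid but no longer match them.

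Apart from the speed limit, the results are asymptotic. We have not estimated $C_\varepsilon$, the number of pulses, or the value of $N$ at which the gain appears, and we make no claim about performance under decoherence. Short pulse sequences that capture most of the gain at finite $N$ are a natural next goal. Another is to decide whether single-atom control lowers the second threshold, since the proof of part (d) uses the two-dimensional phase space of one collective spin.

\appendix

\section{The Constant $c_*$}
\label{app:const}

Let an antiperiodic function have Fourier coefficients $a_m$. Replace them by $[(|a_m|^2+|a_{-m}|^2)/2]^{1/2}$. This preserves the norm and $\av{L^2}$, and by Cauchy--Schwarz it does not decrease $|\av{\cos\phi}|$. So it suffices to consider
\begin{equation}
f=\pi^{-1/2}\sum_{k\ge0}y_k\cos(k+\tfrac12)\phi,\qquad y_k\ge0,\quad\sum y_k^2=1 .
\end{equation}
Such $f$ vanish at $\pm\pi$, and $\mathcal E[|f|]=\mathcal E[f]$. Conversely, every $H^1$ function vanishing at $\pm\pi$ extends antiperiodically. This proves the equivalence stated in Sec.~\ref{sec:const}.

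We have $\mathcal E=\mathsf A/\mathsf C^2$, with $\mathsf A=\sum(2k+1)^2y_k^2$ and $\mathsf C=y_0^2/2+\sum y_ky_{k+1}$. The trial vector $y\propto(1,0.19,0.014)$ has $\mathsf C\approx0.67$ and gives
\begin{equation}
c_*\le1.3298\times1.036296/0.69266^2<2.873 .
\end{equation}

For the lower bound, it suffices to treat finitely supported $y$. Put $\gamma=2.87$ and $p=\gamma\mathsf C\in(0,\gamma]$. Then $\mathsf A-\gamma\mathsf C^2=\mathsf A-2p\mathsf C+p^2/\gamma$. This is a tridiagonal form in $y$ with diagonal entries $(2k+1)^2+p^2/\gamma-p\,\delta_{k0}$ and off-diagonal entries $-p$. Completing squares from large $k$ downward gives the pivots
\begin{equation}
d_k=(2k+1)^2+p^2/\gamma-p\,\delta_{k0}-p^2/d_{k+1}.
\end{equation}
By induction, $d_k\ge(2k+1)^2$ for $k\ge1$, and so $d_1\ge9+0.3084p^2$. With $x=1/p$,
\begin{equation}
\frac{d_0}{p^2}\ge x^2-x+0.3484-\frac{x^2}{9x^2+0.3084}.
\end{equation}
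The last fraction is concave in $x^2$. Its tangent at $x^2=0.27$ bounds it by $0.0875+0.0412x^2$. Therefore $d_0/p^2\ge0.9588x^2-x+0.2609$, which is positive because $4\times0.9588\times0.2609>1$. All pivots are positive, so $c_*\ge2.87$.

\section{Localization Estimates}
\label{app:loc}

\subsection{Coherent States}

A coherent state at height $z$ and longitude $\phi_0$ has amplitudes $\beta_me^{-im\phi_0}$. Here $\beta_m^2$ is a binomial distribution with mean $m_0=Nz/2$, and Hoeffding's inequality gives $\beta_m\le e^{-(m-m_0)^2/N}$. For $|z|\le1/2$, the finite differences satisfy
\begin{equation}
|\Delta^j\beta_m|\le C_jN^{-1/4-j/2}\,e^{-c(m-m_0)^2/N}.
\label{eq:binom}
\end{equation}
To see this for $|m-m_0|\le N/8$, interpolate with Gamma functions. Stirling's formula gives the case $j=0$, together with $(\ln\beta)'=O((|m-m_0|+1)/N)$ and $(\ln\beta)^{(i)}=O(N^{1-i})$ for $i\ge2$. These imply the other cases. For the remaining $m$, Hoeffding's bound absorbs all powers of $N$.

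\subsection{Proof of Lemma~\ref{lem:packet}}

We use the notation of Sec.~\ref{sec:speed}. All $\bm m_j$ now coincide and follow the classical flow. On $\mathcal H_N$, $Q$ has eigenstates $\ket k$ with $0\le k\le N$. Also $Z=\sin\theta\,J_\perp-\cos\theta\,Q$, where $|\bra{k+1}J_\perp\ket k|=\frac12\sqrt{(k+1)(N-k)}$. The off-diagonal entries of $Z^2$ therefore vanish for $|k-k'|>2$ and are otherwise at most $CN\sqrt{(k+1)(k'+1)}$ in modulus.

For $W=e^{\mu(Q+1)}$ with $0<\mu(t)\le1$,
\begin{equation}
\frac d{dt}\av W=\Big\langle W^{1/2}\Big[\dot\mu\,(Q+1)+\frac gNY\Big]W^{1/2}\Big\rangle,\qquad
Y_{kk'}=2i\sinh\frac{\mu(k'-k)}2\,(Z^2)_{kk'} .
\end{equation}
The part of $Y$ linear in $\mu$ is $i\mu[Z^2,Q]$, which Eq.~(\ref{eq:comm}) bounds. The entry bounds control the rest. Together they give $\pm Y\le(\mu+C\mu^3)N(Q+1)$.

Choose $\dot\mu=-|g|(\mu+C\mu^3)$ with $\mu(0)=1$. Then $\av W\le e$ at all times. Since $\mu\le e^{-\tau}$, integration gives $\mu\ge e^{-\tau-C/2}$. The bound $\av{e^{\mu Q}}\le e$ also holds for all smaller $\mu$.

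Let $q,q'$ be the single-spin projectors at the end of $V,V'$, and let $Q,Q'$ be their sums. Then
\begin{equation}
|\bra{\Omega'}V'^\dagger V\ket\Omega|\le e\,\|e^{-\mu Q'/2}e^{-\mu Q/2}\|\le e\,\|e^{-\mu q'/2}e^{-\mu q/2}\|^N .
\end{equation}
The last operator is $1-\mu(q+q')/2+O(\mu^2)$, and $q+q'\ge1-\cos(\eta/2)$. Its norm is thus at most $1-c\mu$ for small $\mu$. Taking $\mu$ to be a small multiple of $e^{-\tau}$ proves the lemma.

\subsection{Proof of Lemma~\ref{lem:local}}

Following Yin and Lucas \cite{YinLucas}, we measure the size of an operator by its tensor rank $l$. Let $T_{lm}$, $0\le l\le N$, be the spherical tensors, orthonormal in the Hilbert--Schmidt product. Rotations preserve $l$. The standard Clebsch--Gordan recursion \cite{VMK} gives
\begin{equation}
[J_z^2,T_{lm}]=m\,(\alpha_{l+1,m}T_{l+1,m}+\alpha_{lm}T_{l-1,m}),\qquad
\alpha_{lm}^2=\frac{(l^2-m^2)[(N+1)^2-l^2]}{4l^2-1}.
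\end{equation}
Since $|m|\sqrt{l^2-m^2}\le l^2/2$, the block of $[H,\cdot\,]$ between ranks $l-1$ and $l$ has norm $h_l\le|g|(l+2)/4$.

Evolve $A$ to $V^\dagger AV$ by running the inverse protocol. Let $a_l$ be $e^{\mu(l+3)/2}$ times the Hilbert--Schmidt norm of its rank-$l$ part. Then
\begin{equation}
\frac d{dt}\sum_la_l^2\le\dot\mu\sum_l(l+3)a_l^2+4\sinh\frac\mu2\sum_lh_la_la_{l-1}
\le\Big(\dot\mu+|g|\sinh\frac\mu2\Big)\sum_l(l+3)a_l^2 .
\end{equation}
The right side vanishes if $\tanh(\mu/4)=e^{-\tau/2}\tanh(1/4)$. With this choice, $\mu$ starts at $1$ and ends above $c/\Lambda$. A polynomial in $\bm J$ has rank at most its degree, so initially $\sum a_l^2\le e^{C\ln^2N}$. Hence the part of $V^\dagger AV$ with rank above $l_0=\Lambda\ln^3N=\sqrt N\ln N$ is negligible.

The remaining part has norm $N^{O(1)}$ and changes any spin component by at most $l_0$. Take the component along $\Omega-\Omega'$. In $\ket\Omega$ and $\ket{\Omega'}$ it has binomial distributions whose means differ by at least $c\sqrt N\ln^2N\gg l_0$. Hoeffding's inequality bounds the matrix element by $N^{O(1)}e^{-c\ln^4N}$, which is negligible.

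\section{The Rotor Limit: Proof of Lemma~\ref{lem:rotor}}
\label{app:rotor}

Since $L-P=-\frac i2\partial_u$ and $P=-\frac i2\partial_v$ with $v=-1/u$,
\begin{equation}
D_t^{-1}LD_t=e^tP+e^{-t}(L-P).
\label{eq:DL}
\end{equation}
In particular, $D_t$ has norm at most $C_ke^{k|t|}$ on $H^k$.

\subsection{A Perturbation Estimate}

Suppose $i\partial_tf=V_N(t)f$, and that for every $k$ the following two conditions hold.
\begin{enumerate}
\item[(i)] There is a $k'$ with $\int\|V_N(t)\|_{H^{k'}\to H^k}\,dt=O(1/N)$.
\item[(ii)] The propagator between any two times has norm $O(N^{2k})$ on $H^k$.
\end{enumerate}
Take initial data bounded in every $H^k$. By (i), the $j$th Dyson term is $O(N^{-j})$ in every $H^k$. By (ii) and Duhamel's formula, stopping at order $p$ leaves an error $O(N^{2k-p-1})$ in $H^k$. Choosing $p=2k$ shows that $f$ changes by only $O(1/N)$ in every $H^k$.

\subsection{Two-Axis Twisting}

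Apply this estimate to $V_N(t)=D_t^{-1}(H_T-K)D_t$ for $|t|\le t_N$. Condition (ii) holds because $H_T$ is self-adjoint and acts only on the modes $|m|\le N/2$, while each factor $D_t$ contributes $O(N^{k/2})$.

For (i), the $(m+1,m)$ entry of $H_T$ is that of $K$ multiplied by $[1-(m+\frac12)^2/R^2]_+^{1/2}$. Let $\sum_j\omega_js^j$ be the Taylor series of $\sqrt{1-s}$. Its first $p$ terms approximate $[1-s]_+^{1/2}$ to within $C_ps^p$ for all $s\ge0$. With $\mathcal L(Y)=\frac12\{L,Y\}$, this gives
\begin{equation}
H_T-K=\sum_{j=1}^{p-1}\omega_jR^{-2j}\mathcal L^{2j}(K)+E_p,\qquad\|E_p\|_{H^{k+2p+1}\to H^k}=O(N^{-2p}).
\end{equation}
By Eq.~(\ref{eq:DL}), conjugating the $j$th term by $D_t$ gives a differential operator with smooth coefficients of size $(e^{2|t|}/N^2)^j$. Its time integral is $O(1/N)$. The conjugated remainder is $O(N^{k+1/2-p})$, so $p=k+3$ proves (i). Thus, whenever $f_N\Rightarrow f$ and $|t_0|,|t_1|\le t_N$,
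\begin{equation}
D_{t_1}^{-1}e^{-i(t_1-t_0)H_T}D_{t_0}f_N\Rightarrow f .
\label{eq:dyson}
\end{equation}
This contains the first claim of Eq.~(\ref{eq:cheap}). The second follows from the exponential series, because $J_x/R$ is uniformly bounded on each $H^k$ and converges there strongly to $\cos\phi$.

\subsection{The Initial State}

Put $\mathsf y=\sqrt N\sin(\phi/2)$ and $\mathsf p=L/\sqrt N$. Multiplication by $\sin(\phi/2)$ takes a finite difference of the Fourier coefficients. So Eq.~(\ref{eq:binom}) gives $\|\mathsf y^i\mathsf p^j\ket{\hat x}\|\le C_{ij}$. By Eq.~(\ref{eq:DL}),
\begin{equation}
D_{t_N}^{-1}LD_{t_N}=\mathsf p+\tfrac12(1-1/N)\{\mathsf y^2,\mathsf p\}.
\end{equation}
All iterated commutators of $\mathsf p$ with $\mathsf y$ are uniformly bounded functions. Hence $D_{t_N}\ket{\hat x}$ is bounded in every $H^k$.

By the local central limit theorem, $\ket{\hat x}$ is asymptotic in $L^2$ to the normalized Gaussian proportional to $e^{-N\phi^2/4}$. The same is true of $D_{-t_N}G$. So $D_{t_N}\ket{\hat x}\to G$ in $L^2$, and by interpolation in every $H^k$. Equation~(\ref{eq:dyson}) with $t_0=-t_N$ and $t_1=0$ now gives $e^{-it_NH_T}\ket{\hat x}\Rightarrow G$.

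\subsection{The Echo}

The operator $e^{iaP}Le^{-iaP}$ is a first-order differential operator whose coefficients are quadratic in $a$. So $e^{-iaP}$ has norm $O((1+|a|)^{2k})$ on $H^k$. The function $h(p)=e^{-itp^2}(1+p^2)^{-k-2}$ has $2k+2$ integrable derivatives, so its Fourier transform $\hat h$ is $O((1+|a|)^{-2k-2})$. The formula
\begin{equation}
e^{-itP^2}=\int\hat h(a)\,e^{-iaP}(1+P^2)^{k+2}\,da
\end{equation}
then shows that $e^{-itP^2}$ is bounded from $H^{3k+4}$ to $H^k$, uniformly for bounded $t$.

By Eq.~(\ref{eq:DL}), $D_{t_N}^{-1}(L^2/N)D_{t_N}=[P+(L-P)/N]^2$. This differs from $P^2$ by $1/N$ times a differential operator with bounded smooth coefficients. Its propagator $D_{t_N}^{-1}e^{-itL^2/N}D_{t_N}$ has norm $O(N^k)$ on $H^k$. The Dyson argument above, now expanded around $e^{-itP^2}$, gives
\begin{equation}
D_{t_N}^{-1}e^{-iL^2/N}D_{t_N}f_N\Rightarrow e^{-iP^2}f .
\end{equation}
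Applying Eq.~(\ref{eq:dyson}) before and after this twist proves Eq.~(\ref{eq:echo}).

\section{Reshaping: Proof of Lemma~\ref{lem:shape}}
\label{app:shape}

We first construct a classical control that maps the equator to itself with very small error, and then quantize it. A Hamiltonian $h(x,y,z)$ generates $\dot{\bm x}=\nabla h\times\bm x$, that is, $\dot\phi=\partial_zh$ and $\dot z=-\partial_\phi h$. We write $\{\cdot,\cdot\}_P$ for the Poisson bracket. Polynomial Hamiltonians also define local holomorphic flows on the complex sphere $x^2+y^2+z^2=1$ in $\mathbb C^3$.

\subsection{A First Approximation}

Join $\Gamma_0$ to the identity by linear interpolation. Approximate the resulting velocity field by trigonometric polynomials $v$ that are piecewise constant in time. The Hamiltonians $z\,v(x,y)$ preserve the equator and induce $\dot\phi=v$ on it. Their combined flow $\Phi_*$ therefore restricts to a map as close to $\Gamma_0$ in $C^2$ as we wish.

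Rotations and twists $(\bm n\cdot\bm x)^2$ generate all polynomial Hamiltonians under Poisson brackets. Indeed, the algebra they generate is rotation invariant and contains all quadratics. Since $\{(x+iy)^l,z(x+iy)\}_P=il(x+iy)^{l+1}$, it contains the spherical harmonics of every degree.

We use the following standard product formula \cite[Sec.~4.8]{Forstneric}. Suppose a holomorphic vector field lies in the real Lie algebra generated by finitely many complete holomorphic fields. On any compact set where its flow exists up to a given time, that flow is a uniform limit of finite compositions of their flows.

Rotations and twists are complete on the complex sphere. So finite compositions $\Phi_0$ of them approximate $\Phi_*$ uniformly on a fixed complex neighborhood of the real sphere. The image of the equator under $\Phi_0$ is then a graph $z=\zeta_0(\phi)$, with $\zeta_0$ holomorphic and $|\zeta_0|\le\epsilon_0$ on a strip $|\operatorname{Im}\phi|<2\rho$. Here $\rho\in(0,1)$ depends only on $\Phi_*$, while $\epsilon_0$ can be made arbitrarily small. None of this depends on $N$.

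\subsection{A Loop That Squares the Error}

We now use a Newton iteration with shrinking analyticity domains, in the manner of Kolmogorov \cite{Kolmogorov}. Constants may depend on $\rho$.

Suppose the current image of the equator is the graph of a function $\zeta$. Assume that $\zeta$ is real on the real axis, and holomorphic with $|\zeta|\le\epsilon$ on $|\operatorname{Im}\phi|<\rho'$, where $\rho\le\rho'\le2\rho$. By area preservation, $\zeta$ has mean zero. Hence $\zeta=\partial_\phi\operatorname{Re}\sum_{m\ge1}S_me^{im\phi}$ for real $\phi$, with $|S_m|\le2\epsilon e^{-m\rho'}$. Given $0<\delta\le\rho/6$, put $r=e^{-(\rho'-\delta)}$ and define $k_t$ by Eq.~(\ref{eq:cauchy}). Then $|k_t|\le C\epsilon/\delta$.

Hamiltonians $z(\alpha x+\beta y+\gamma)$ preserve the equator and generate all its M\"obius motions. Using them, with bounded coefficients, we perform a loop in three stages.
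\begin{enumerate}
\item Move the equator by $e^{i\phi}\mapsto M_a(e^{i\phi})$, with $a$ going radially from $0$ to $r$.
\item Continue with $a=re^{it}$ for $0\le t\le2\pi$. During this stage add the linear Hamiltonian $x\operatorname{Re}k_t-y\operatorname{Im}k_t$.
\item Run stages 1 and 2 backward, without the linear term.
\end{enumerate}
The loop has bounded duration and cost. For $k=0$ it is the identity on the whole sphere. In general it differs from the identity by $O(\epsilon/\delta)$ in each $C^j$ norm on the real sphere. To first order in $(\zeta,k)$, it changes the graph to
\begin{equation}
\zeta-\partial_\phi\operatorname{Re}\int_0^{2\pi}k_t\,M_{re^{it}}(e^{i\phi})\,dt=0 .
\label{eq:first}
\end{equation}

To bound the higher orders, multiply both $\zeta$ and the linear Hamiltonian by a complex parameter $s$. Start from a point of the graph with $|\operatorname{Im}\phi|<\rho'-2\delta$. At $s=0$ its trajectory has $z=0$ and $x\pm iy=M_a(e^{i\phi})^{\pm1}$ with $|a|\le r$, so it is bounded by $C/\delta$. The vector field is quadratic on $\mathbb C^3$, so its Lipschitz constant within unit distance of this trajectory is at most $C/\delta$. By Gr\"onwall's inequality, the deviation at $s\ne0$ is at most $e^{C/\delta}|s|\epsilon$, as long as this is below $1$.

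For a large enough constant $C'$, put $s_0=e^{-C'/\delta}/\epsilon$. For $|s|\le s_0$, the final point has $|z|\le1$, and its $\phi$ coordinate is within $\delta/4$ of the initial one. Both coordinates are holomorphic in $(s,\phi)$. By Rouch\'e's theorem, the final curve is a graph $\zeta^{(s)}$ over $|\operatorname{Im}\phi|<\rho'-3\delta$, holomorphic in both variables and bounded by $1$. It vanishes at $s=0$, and by Eq.~(\ref{eq:first}) so does its $s$ derivative. If $s_0>1$, the Schwarz lemma gives
\begin{equation}
|\zeta^{(1)}|\le s_0^{-2}=e^{2C'/\delta}\epsilon^2 .
\end{equation}

Iterate with $\delta_n=\rho/[6(n+1)^2]$ for $n\ge0$. The strips stay wider than $\rho$, because $3\sum\delta_n<\rho$. The error bounds obey $\epsilon_{n+1}=e^{C(n+1)^2}\epsilon_n^2$. Since $\sum(n+1)^22^{-n}$ converges, $\epsilon_n\le(C_1\epsilon_0)^{2^n}$. For small $\epsilon_0$ this also ensures $s_0>1$ at every step.

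Let $\Phi_n$ be the total flow after $n$ loops. These maps converge to a smooth area-preserving diffeomorphism $\Phi$, with $\|\Phi_n-\Phi\|_{C^j}\le C_je^{-2^n}$. The flows between any two intermediate times are bounded in each $C^j$, uniformly in $n$. The limit $\Phi$ maps the equator onto itself by a diffeomorphism $\Gamma$, which tends in $C^2$ to the restriction of $\Phi_*$ as $\epsilon_0\to0$. We stop at $n=\lceil\log_2(2\ln N)\rceil$. The cost is then $O(\ln\ln N)$, and $\Phi_n=\Phi+O(N^{-2})$.

\subsection{Quantization}

Let $U_N$ be the evolution under $R\,h_t(\bm J/R)$, where $h_t$ is the control just constructed. We need its action on $J_z$ with error $o(1)$, which requires a quantization accurate to second order.

Let $\Pi=\ket\Omega\bra\Omega$, and let $\mathcal T(a)=\int a(\Omega)\,\Pi\,d\varrho$ be Berezin's quantization \cite{Berezin}. It satisfies $\mathcal T(1)=1$ and $\|\mathcal T(a)\|\le\sup|a|$. With $\nabla$ the gradient on the sphere,
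\begin{equation}
\tfrac12\{J_i,\Pi\}=\tfrac N2x_i\Pi+\tfrac12\nabla x_i\cdot\nabla\Pi .
\end{equation}
This is immediate for one spin and follows for $N$ spins by the Leibniz rule. Integrating by parts with $\nabla^2x_i=-2x_i$ gives
\begin{equation}
\tfrac12\{J_i,\mathcal T(a)\}=\mathcal T\big((R+\tfrac12)x_ia-\tfrac12\nabla x_i\cdot\nabla a\big).
\end{equation}
Define $\Op(a)=\mathcal T\big(a-\nabla^2a/(4R)\big)$. Rotation covariance and the identity $\nabla^2(x_ia)=x_i\nabla^2a+2\nabla x_i\cdot\nabla a-2x_ia$ give, in operator norm,
\begin{equation}
i[J_j,\Op(a)]=\Op(\{a,x_j\}_P),\qquad
\tfrac12\{J_j,\Op(a)\}=R\Op(x_ja)+O(\|a\|_{C^3}/N).
\label{eq:rules}
\end{equation}
Now use $[\{J_j,J_k\},Y]=\{J_j,[J_k,Y]\}+\{J_k,[J_j,Y]\}$. For every $h$ of degree at most two with bounded coefficients,
\begin{equation}
i[R\,h(\bm J/R),\Op(a)]=\Op(\{a,h\}_P)+O(\|a\|_{C^4}/N^2).
\end{equation}
Integrate this along the control, with $a$ transported by the classical flow. The $C^4$ norm of $a$ stays bounded, and $J_j=R\Op(x_j)+O(1/N)$. Therefore
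\begin{equation}
U_N^\dagger J_jU_N=R\Op(x_j\circ\Phi)+O(N^{-1}\ln\ln N).
\label{eq:egorov}
\end{equation}

Finally, let $f_N\Rightarrow f$. For smooth $a$, the vector $\Op(a)f_N$ converges in $L^2$ to $a|_{z=0}\,f$. For polynomial $a$ this follows from Eqs.~(\ref{eq:rotor}) and (\ref{eq:rules}) by induction on the degree. The general case follows by uniform approximation. Equation~(\ref{eq:egorov}) thus gives
\begin{equation}
U_N^\dagger(J_\pm/R)U_Nf_N\to e^{\pm i\Gamma}f=W_\Gamma^\dagger e^{\pm i\phi}W_\Gamma f .
\end{equation}
Because $\Phi$ preserves the equator, $z\circ\Phi=za$ for a smooth function $a$. Area preservation gives $a=1/\Gamma'$ on the equator. By Eqs.~(\ref{eq:rules}) and (\ref{eq:egorov}),
\begin{equation}
U_N^\dagger J_zU_Nf_N=\Op(a)Lf_N-\tfrac i2\Op(\partial_\phi a)f_N+o(1)\ \to\ \tfrac12\{1/\Gamma',L\}f=W_\Gamma^\dagger LW_\Gamma f .
\end{equation}
These $L^2$ limits imply convergence of the first and second moments, which proves the lemma.

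\end{document}
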